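# The Bohl–Perron theorem for infinite delay: the sharp rate of memory decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Karabash characterized exponential stability of linear difference equations with infinite delay by $\ell^p$-input $\ell^q$-state stability, assuming exponentially fading memory. We determine how slowly the memory may fade. For the weight $(1+k)^\alpha$, the Bohl–Perron criterion holds exactly when $\alpha>1/p$ if $p=q$, and exactly when $\alpha\ge 1/p$ if $p<q$. For $p=q$ we characterize all monotone weights for which it holds. We also obtain the optimal decay of solutions, find the critical exponent for phase spaces of $\ell^r$ type, and solve the exponential stability problem for non-fading phase spaces posed by those authors.

## 1. Setting and previous results

Let $X$ be a Banach space with norm $|\cdot|$. A *history* is a sequence $\varphi=(\varphi_k)_{k\ge0}$ in $X$. For $x:\mathbb Z\to X$ put $x_n=(x(n-k))_{k\ge0}$. Let $S\varphi=(0,\varphi_0,\varphi_1,\dots)$, and let $Q_m$ replace the coordinates $k<m$ by zero.

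A *weight* is a nondecreasing sequence $w$ with $w(0)=1$ and $w(k)\to\infty$. The phase space $\mathcal B^r_w$ has norm $\|(|\varphi_k|/w(k))_{k\ge0}\|_r$, and $\mathcal B_w=\mathcal B_w^\infty$. Given a phase space $\mathcal B$ and bounded operators $L(n):\mathcal B\to X$, consider
$$x(n+1)=L(n)x_n+f(n+1),\qquad n\ge0 .$$
For $f=0$ and $\tau\ge0$, denote the solution with $x_\tau=\varphi$ by $x(n;\tau,\varphi)$ and its history by $x_n(\tau,\varphi)$. A pair $(p,q)$ is *admissible* if $1\le p\le q\le\infty$ and $(p,q)\ne(1,\infty)$.

We use the following properties. The estimates are required for all $n\ge\tau\ge0$.

* **(P$_{p,q}$)** If $x_0=0$ and $f\in\ell^p$, then $x\in\ell^q$.
* **(B)** $\sup_n\|L(n)Q_m\|_{\mathcal B\to X}<\infty$ for some $m$.
* **(UAS)** $|x(n;\tau,\varphi)|\le\eta(n-\tau)\|\varphi\|_\infty$ for all bounded $\varphi$, with some sequence $\eta(k)\to0$.
* **(E)** $|x_n(\tau,\varphi)|_{\mathcal B}\le Ce^{-\nu(n-\tau)}|\varphi|_{\mathcal B}$ for all $\varphi\in\mathcal B$, with some $C,\nu>0$.
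* **(D)** $|x_n(\tau,\varphi)|_{\mathcal B}\le C|S^{n-\tau}\varphi|_{\mathcal B}$ for all $\varphi\in\mathcal B$, with some $C$.

Property (UAS) is the usual uniform asymptotic stability of Volterra equations. Every equation satisfies $|x_n(\tau,\varphi)|_{\mathcal B}\ge|S^{n-\tau}\varphi|_{\mathcal B}$. Hence (E) is impossible for subexponential weights, and (D) says that every solution decays as fast as the phase space permits.

**Known results.** The criterion to be improved is the following.

> **Theorem** (Braverman–Karabash [1, Theorems 3.1 and 7.2]). Let $w(k)=e^{\gamma k}$ with $\gamma>0$, let $\mathcal B=\mathcal B^r_w$ with $1\le r\le\infty$, and let $(p,q)$ be admissible. Then (E) holds if and only if (P$_{p,q}$) and (B) hold.

Problems 1 and 3 of [1] ask for criteria in the non-fading phase spaces $\ell^\infty$ and $\ell^r$. The sequel [2] gives an exponential stability criterion in $\ell^\infty$ for convolution equations and leaves the time-varying case open. The continuous-time Bohl–Perron theorem used in the recent paper [3] also imposes an exponential condition on the memory. I know of no earlier criterion for all admissible pairs and general time-varying equations with subexponential memory.

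Two neighbouring theories do allow slow decay. For Volterra integrodifferential equations, uniform asymptotic stability has been characterized through the resolvent [4, 5]. This is the analogue of the case $p=q=\infty$ of Theorem 1(i), for which I claim no novelty.

For matrices with off-diagonal decay, there are theorems on the decay of inverses [6, 7] and on the independence of $\ell^p$-stability from $p$ [8, 9]. For example, under a weighted Schur condition on both rows and columns, any positive power of decay gives this independence [9]. A phase-space bound controls only rows. At our critical exponent the matrix need not be bounded on $\ell^p$, and its inverse is only assumed to map $\ell^p$ into the larger space $\ell^q$.

## 2. New results

Throughout, $(p,q)$ is admissible.

**Theorem 1.** *Let $\mathcal B=\mathcal B_w$, where*
$$\inf_{k\ge0}\frac{w(k)}{(1+k)^{1/p}}>0\qquad\text{and}\qquad 1/w\in\ell^q. \tag{W}$$

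*(i) Under* (B), *the properties* (P$_{p,q}$) *and* (UAS) *are equivalent.*

*(ii) Suppose that $\log w$ is concave, and put $\gamma=\lim k^{-1}\log w(k)$. Then the conjunction of* (P$_{p,q}$) *and* (B) *is equivalent to* (E) *if $\gamma>0$, and to* (D) *if $\gamma=0$.*

The case $w(k)=e^{\gamma k}$ is the main theorem of [1]. For bounded histories, (D) gives $|x(n;\tau,\varphi)|\le C\|\varphi\|_\infty/w(n-\tau)$.

**Theorem 2 (sharpness).** *Say that the criterion holds for $w$ if statement (i) above is true for all equations on $\mathcal B_w$.*

*(a) If $p=q$, the criterion holds for a weight $w$ if and only if $1/w\in\ell^p$.*

*(b) If $p<q$, the criterion holds for $w(k)=(1+k)^\alpha$, $\alpha>0$, if and only if $\alpha\ge1/p$. For each $0<\alpha<1/p$ there is a scalar equation $L(n)\varphi=\sum_{k=0}^nL(n,k)\varphi_k$ with*
$$L(n,k)\ge0,\qquad \sup_n\sum_k(1+k)^\alpha L(n,k)<\infty,$$
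*which satisfies* (P$_{p,q}$), *fails* (P$_{\infty,\infty}$), *and has an unbounded homogeneous solution with initial history $(1,0,0,\dots)$.*

*For log-concave weights, the same ranges are exact for statement (ii).*

**Theorem 3.** *Let $1\le r<\infty$, $w(k)=(1+k)^\alpha$, $\mathcal B=\mathcal B^r_w$, and*
$$\sigma=\frac1p+\Big(\frac1r-\frac1q\Big)_+ .$$
*If $\alpha>\sigma$, then* (D) *holds if and only if* (P$_{p,q}$) *and* (B) *hold. This equivalence fails for scalar equations if $0<\alpha<\sigma$, and also if $\alpha=\sigma$ and $p=q$.*

**Theorem 4.** *Let $\mathcal B=\ell^r$ be unweighted, with $1<r\le\infty$. The following are equivalent.*

*(a) There are $C,\nu>0$ such that $|x(n;\tau,\varphi)|\le Ce^{-\nu(n-\tau)}\|\varphi\|_r$ for all $n\ge\tau\ge0$ and $\varphi\in\ell^r$.*

*(b)* (P$_{p,q}$) *holds, and there are $C,\gamma>0$ such that $\|L(n)Q_k\|_{\ell^r\to X}\le Ce^{-\gamma k}$ for $0\le k\le n$.*

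Theorem 4 answers the exponential stability part of Problem 1 of [1], and of Problem 3 for $r>1$.

**Methods.** Localization by cutoffs and commutators is familiar from [8, 9], and conjugation by a slowly varying function is a classical way to prove decay of inverses. These tools are supplemented by two arguments. Proposition 6 reaches the endpoint $\alpha=1/p$, where the commutator is not small, using a version of the logarithmic cutoff of potential theory. A recursive construction in Section 7 shows that this endpoint cannot be lowered.

## 3. Operator form

Extend sequences on $\mathbb N=\{1,2,\dots\}$ by zero to $\mathbb Z$, and put $(Ax)(n)=L(n-1)x_{n-1}$ for $n\ge1$. Then $A$ is a strictly lower triangular matrix with bounded operator entries. Thus $G=(I-A)^{-1}$ is defined on all sequences and is lower triangular. By the closed graph theorem, (P$_{p,q}$) means that $G:\ell^p\to\ell^q$ is bounded.

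For $n\ge j\ge1$ we have
$$G(n,j)\xi=x(n;j,(\xi,0,0,\dots)). \tag{1}$$
If $y(n)=x(n;\tau,\varphi)\mathbf 1_{n>\tau}$, then $x_n(\tau,\varphi)=y_n+S^{n-\tau}\varphi$ for $n\ge\tau$. Consequently
$$y=Gh,\qquad h(n)=\begin{cases}L(n-1)S^{n-1-\tau}\varphi,&n>\tau,\\ 0,&n\le\tau.\end{cases} \tag{2}$$

The next observation is due to [1].

**Lemma 5.** (P$_{p,q}$) *and* (B) *imply $\sup_n\|L(n)\|<\infty$.*

*Proof.* Put $K=\|G\|_{p\to q}$, so that $\|G(n,j)\|\le K$. The identity $AG=G-I$ gives
$$A(n,j)=G(n,j)-\sum_{j<i<n}A(n,i)G(i,j),\qquad j<n.$$
By induction, $\|A(n,n-k)\|\le K(1+K)^{k-1}$. This bounds $L(n)(I-Q_m)$ uniformly for $n\ge m$, and only finitely many $n$ remain. ∎

Let $x=Gf$ and let $\chi$ be a scalar sequence. Applying $I-A$ to $\chi x$ gives
$$\chi x=G(\chi f+c_\chi),\qquad c_\chi(n)=\big(A[(\chi(n)-\chi)x]\big)(n). \tag{3}$$

Fix integers $t,N\ge1$. Let $\chi$ equal $0$ on $(-\infty,t-2N]$, equal $1$ on $[t-N,\infty)$, and be linear in between. Put $\Delta=(t-2N,t]\cap\mathbb N$ and $c_N=\mathbf 1_\Delta c_\chi$. Both $\chi$ and $c_\chi$ vanish for $n\le t-2N$, and $G$ is lower triangular. Hence
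$$x(n)=\big(G(\mathbf 1_\Delta\chi f+c_N)\big)(n),\qquad t-N\le n\le t. \tag{4}$$
Note that $|\chi(n)-\chi(n-k)|\le\min(1,k/N)$, and that this difference vanishes when $n-k\ge t-N$.

## 4. From $\ell^p$ inputs to bounded inputs

**Proposition 6.** *Let $A$ be strictly lower triangular, with*
$$|Ax(n)|\le\Lambda\sup_{k\ge1}k^{-1/p}|x(n-k)|\qquad\text{for all }x\text{ and }n.$$
*If $G=(I-A)^{-1}$ is bounded from $\ell^p$ to $\ell^q$, then it is bounded on $\ell^\infty$.*

*Proof.* We may assume $p<\infty$. Put $K=\|G\|_{p\to q}$. For $n\in\Delta$,
$$|c_N(n)|\le\Lambda\sup_{k\ge1,\ n-k<t-N}k^{-1/p}\min(1,k/N)\,|x(n-k)|
\le\Lambda N^{-1/p}\max_{j\le t}|x(j)|. \tag{5}$$
Since $\Delta$ may have $2N$ points, this bounds $\|c_N\|_p$ but does not make it small. We show that $G$ nevertheless sends inputs of bounded $\ell^p$ norm and small height to outputs of small height.

**Claim.** $\Omega(\delta):=\sup\{\|Gf\|_\infty:\|f\|_p\le1,\ \|f\|_\infty\le\delta\}$ tends to $0$ as $\delta\to0$.

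Take such an $f$, put $x=Gf$, and fix $t$. Then $\|x\|_\infty\le\|x\|_q\le K$.

*Case $p>1$.* Use the scales $N=2^j$, $1\le j\le J$. By (5), for $i\ge0$,
$$\sum_{j=1}^J|c_{2^j}(t-i)|\le\Lambda K\sum_{j\ge1:\ 2^{j+1}>i}2^{-j/p}\le C(1+i)^{-1/p},$$
and the left side vanishes for $i\ge2^{J+1}$. Thus $\|\sum_jc_{2^j}\|_p\le CJ^{1/p}$. Averaging (4) at $n=t$ over the $J$ scales gives
$$|x(t)|\le K2^{J+1}\delta+CJ^{1/p-1},$$
where $C$ depends only on $p,K,\Lambda$. Choosing first $J$ large and then $\delta$ small proves the claim in this case.

*Case $p=1$.* Here $q<\infty$. Fix integers $J\ge1$ and $H\ge3$. The intervals $[t-H^{j+1},t-H^j)$, $1\le j\le J$, are disjoint. So on one of them $|x|\le KJ^{-1/q}$. Take $N=H^j$ for that $j$.

If $n\in\Delta$ and $n-k<t-N$, then either $n-k$ lies in that interval or $k>(H-2)N$. The first inequality in (5) therefore gives
$$|c_N(n)|\le\Lambda KN^{-1}\max\{J^{-1/q},(H-2)^{-1}\}.$$
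By (4),
$$|x(t)|\le2KH^J\delta+2\Lambda K^2\max\{J^{-1/q},(H-2)^{-1}\}.$$
Choosing first $J,H$ large and then $\delta$ small completes the proof of the claim.

Now let $f\in\ell^\infty$, $x=Gf$, and $Y_t=\max_{j\le t}|x(j)|$. With $a=2^{1/p}\Lambda Y_t$, estimate (5) gives $\|c_N\|_p\le a$ and $\|c_N\|_\infty\le a(2N)^{-1/p}$. By (4),
$$|x(t)|\le K(2N)^{1/p}\|f\|_\infty+2^{1/p}\Lambda\,\Omega\big((2N)^{-1/p}\big)\,Y_t .$$
Fix $N$ so that the coefficient of $Y_t$ is at most $1/2$. The inequality holds for every $t$, and $Y_t$ is finite and nondecreasing. Hence $Y_t\le2K(2N)^{1/p}\|f\|_\infty$ for all $t$. ∎

## 5. From bounded inputs to decay

**Lemma 7.** *Let $v$ be a weight, $1\le r\le\infty$, and $K,\Lambda>0$. Suppose that $\|G\|_{\infty\to\infty}\le K$ and*
$$|Ax(n)|\le\Lambda\big\|(|x(n-k)|/v(k))_{k\ge1}\big\|_r .$$
*Let $\rho:\mathbb Z\to(0,\infty)$ satisfy*
$$\Big\|\Big(\frac{\rho(n-k)-\rho(n)}{v(k)}\Big)_{k\ge1}\Big\|_r\le\frac{\rho(n)}{2K\Lambda}\qquad\text{for all }n. \tag{6}$$
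*Then $|f|\le\rho$ implies $|Gf|\le2K\rho$.*

*Proof.* Put $x=Gf$, $\chi=1/\rho$, $z=\chi x$, and $Y_t=\max_{j\le t}|z(j)|$. We have
$$(\chi(n)-\chi(n-k))\,x(n-k)=\Big(\frac{\rho(n-k)}{\rho(n)}-1\Big)z(n-k).$$
So $|c_\chi(n)|\le Y_t/(2K)$ for $n\le t$. By (3) and lower triangularity, $Y_t\le K+Y_t/2$. ∎

For $0<\nu\le\gamma$, convexity gives $(e^{\nu k}-1)e^{-\gamma k}\le\nu/\gamma$. Lemma 7 therefore has the following special case. If $|Ax(n)|\le\Lambda\sup_{k\ge1}e^{-\gamma k}|x(n-k)|$ and $\|G\|_{\infty\to\infty}\le K$, then for all sufficiently small $\nu>0$,
$$\sup_ne^{\nu n}|Gf(n)|\le2K\sup_ne^{\nu n}|f(n)|. \tag{7}$$

Call a weight $v$ *slow* if $\log v$ is concave and $v(k+1)/v(k)\to1$. Such a weight satisfies $v(j+k)\le v(j)v(k)$. Call $(v,r)$ *regular* in either of two cases:

* $r=\infty$ and $v$ is slow;
* $r<\infty$ and $v(k)=(1+k)^\alpha$ with $\alpha r>1$.

**Lemma 8.** *Let $(v,r)$ be regular and $0<\varepsilon\le1$. For some $m\ge1$, the function $u(i)=1/v(m+|i|)$ satisfies*
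$$\Big\|\Big(\frac{u(i-k)-u(i)}{v(k)}\Big)_{k\ge1}\Big\|_r\le\varepsilon u(i),\qquad i\in\mathbb Z .$$

*Proof.* First let $r=\infty$, and put $R_m(k)=v(m+k)/v(m)$. By log-concavity, $u(i-k)/u(i)$ lies between $1/R_m(k)$ and $R_m(k)$. It suffices to arrange that $R_m(k)-1\le\varepsilon v(k)$ for all $k$.

Choose $k_0$ with $v(k_0)\ge2/\varepsilon$, and then $m$ with $R_m(k_0)\le1+\varepsilon$. This settles $k\le k_0$. The ratio $R_m(k)/v(k)$ is nonincreasing in $k$, again by log-concavity. For $k\ge k_0$ it is therefore at most $2/v(k_0)\le\varepsilon$.

Now let $r<\infty$, and put $d=m+|i|$. For $k\le d/2$, the mean value theorem gives $|u(i-k)/u(i)-1|\le Ck/d$. For $k>d/2$ we have $u(i)v(k)\ge2^{-\alpha}$. In both cases,
$$\frac{|u(i-k)/u(i)-1|}{v(k)}\le C\,\frac{\min(1,k/m)}{v(k)}+2^\alpha u(i-k),$$
with $C$ depending only on $\alpha$. Since $1/v\in\ell^r$, both terms tend to zero in $\ell^r$ as $m\to\infty$, uniformly in $i$. ∎

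**Proposition 9.** *Let $(v,r)$ be regular, $\mathcal B=\mathcal B_v^r$, and $\sup_n\|L(n)\|<\infty$. If $G$ is bounded on $\ell^\infty$, then* (D) *holds. If also $1/v\in\ell^q$, then* (P$_{p,q}$) *holds.*

*Proof.* The hypothesis on $A$ in Lemma 7 holds because $v(k)\le v(1)v(k-1)$. Take $u$ from Lemma 8 with $\varepsilon\le1/(2K\Lambda)$. For a nonzero sequence $a:\mathbb Z\to[0,\infty)$, put
$$\rho_a(n)=\big\|(a(j)/v(|n-j|))_{j\in\mathbb Z}\big\|_r,\qquad \rho(n)=\big\|(a(j)u(n-j))_{j\in\mathbb Z}\big\|_r .$$
Assume that $\rho_a$ is finite at one point, and hence everywhere. Then $\rho\le\rho_a\le v(m)\rho$. The triangle inequality gives
$$|\rho(n-k)-\rho(n)|\le\big\|\big(a(j)[u(n-j-k)-u(n-j)]\big)_j\big\|_r .$$
Divide by $v(k)$, take the $\ell^r$ norm in $k$, and interchange the two norms. Lemma 8 then yields (6). So, with $C$ independent of $a$,
$$|f|\le\rho_a\quad\Longrightarrow\quad|Gf|\le C\rho_a. \tag{8}$$
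Since $1/v\in\ell^r$, inequality (6) also gives
$$\big\|(\rho_a(n-k)/v(k))_{k\ge0}\big\|_r\le C\rho_a(n). \tag{9}$$

To prove (D), let $\varphi\neq0$. Take $a(\tau-k)=|\varphi_k|$ for $k\ge0$, and $a(j)=0$ for $j>\tau$. Then $\rho_a(n)=|S^{n-\tau}\varphi|_{\mathcal B}$ for $n\ge\tau$. In (2) we have $|h(n)|\le C\rho_a(n-1)\le Cv(1)\rho_a(n)$. By (8) and (9), $|y_n|_{\mathcal B}\le C\rho_a(n)$, and (D) follows.

For the last assertion we may assume $q<\infty$. Let $0\ne f\in\ell^p$, and take $a=|f|$ and $s=\min(q,r)$. Then $|f|\le\rho_a$ and $1/v\in\ell^s$. Also $\rho_a^s$ is at most the convolution of $|f|^s$ with the summable sequence $v(|\cdot|)^{-s}$. By (8) and Young's inequality in $\ell^{q/s}$, we get $\|Gf\|_q\le C\|f\|_q\le C\|f\|_p$. ∎

The next lemma handles weights with no regularity.

**Lemma 10.** *If $w$ is a weight with $1/w\in\ell^q$, then there is a slow weight $v\le ew$ with $1/v\in\ell^q$.*

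*Proof.* Put $s=q$ if $q<\infty$, and $s=1$ otherwise. Define
$$d_j=w(j)^{-s}-w(j+1)^{-s}\ge0,\qquad b(k)=\sum_{j\ge0}d_je^{-k/(j+1)},\qquad v=b^{-1/s}.$$
Then $b(0)=1$ and $b$ decreases to $0$. By Cauchy–Schwarz, $b$ is log-convex. Infinitely many $d_j$ are positive, so $b$ decays more slowly than every exponential. Thus $v$ is a slow weight.

Next, $b(k)\ge e^{-1}\sum_{j\ge k}d_j=e^{-1}w(k)^{-s}$, so $v\le ew$. Finally, if $q<\infty$, then
$$\sum_kb(k)\le2\sum_j(j+1)d_j=2\sum_kw(k)^{-q}<\infty .\qquad∎$$

**Lemma 11.** (UAS) *implies that $G$ is bounded on $\ell^\infty$.*

*Proof.* Choose $N\ge1$ with $\eta(N)\le1/2$. For $x=Gf$ and $\tau=\max(n-N,0)$,
$$x(n)=x(n;\tau,x_\tau)+\sum_{j=\tau+1}^nG(n,j)f(j).$$
The first term vanishes if $\tau=0$. By (1),
$$|x(n)|\le\tfrac12\max_{j\le n}|x(j)|+\|f\|_\infty\sum_{k<N}\eta(k).$$
Taking the maximum over $n\le t$ gives a bound independent of $t$. ∎

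## 6. Proof of Theorem 1

Assume (P$_{p,q}$) and (B). By Lemma 5, $\sup_n\|L(n)\|<\infty$. By (W), $w(k-1)\ge ck^{1/p}$ for some $c>0$. So Proposition 6 applies, and $G$ is bounded on $\ell^\infty$.

Take $v$ from Lemma 10. The operators $L(n)$ are uniformly bounded on $\mathcal B_v\subset\mathcal B_w$. Proposition 9 gives $|x(n;\tau,\varphi)|\le C\|\varphi\|_\infty/v(n-\tau)$, which proves (UAS).

Conversely, assume (UAS) and (B). By Lemma 11, $G$ is bounded on $\ell^\infty$. Lemma 5, used with the pair $(\infty,\infty)$, gives $\sup_n\|L(n)\|<\infty$. Proposition 9 on $\mathcal B_v$ now gives (P$_{p,q}$). This proves (i).

For (ii), assume (P$_{p,q}$) and (B). As above, $L(n)$ is uniformly bounded and $G$ is bounded on $\ell^\infty$. If $\gamma=0$, then $w$ is slow and Proposition 9 gives (D).

If $\gamma>0$, concavity gives $w(k+1)\ge e^\gamma w(k)$. Hence $\|S^j\|\le e^{-\gamma j}$, and in (2) we have $|h(n)|\le Ce^{-\gamma(n-\tau)}|\varphi|_{\mathcal B}\mathbf 1_{n>\tau}$. By (7), $|y(n)|\le Ce^{-\nu(n-\tau)}|\varphi|_{\mathcal B}$ for some $\nu\in(0,\gamma]$. Since $w(k)\ge e^{\gamma k}$, the same bound holds for $|y_n|_{\mathcal B}$. This proves (E).

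Conversely, either (E) or (D), taken at $n=\tau+1$, bounds $\|L(\tau)\|$ uniformly and so gives (B). Either property also gives (UAS), because $|S^j\varphi|_{\mathcal B}\le\|\varphi\|_\infty/w(j)$. Part (i) then gives (P$_{p,q}$). ∎

## 7. Proof of Theorem 2

If $p<\infty$ and $1/w\in\ell^p$, monotonicity gives $(1+k)w(k)^{-p}\le\|1/w\|_p^p$. So (W) holds with $q=p$. For $p=q=\infty$, (W) holds for every weight. If $p<q$ and $\alpha\ge1/p$, then $(1+k)^\alpha$ satisfies (W). The positive assertions thus follow from Theorem 1. The negative ones follow from two scalar examples.

### Example A: $1/w\notin\ell^q$

Put $L(0)=0$ and $L(n)\varphi=\varphi_{n-1}/w(n-1)$ for $n\ge1$. The equation is
$$x(1)=f(1),\qquad x(n+1)=\frac{x(1)}{w(n-1)}+f(n+1)\quad(n\ge1).$$
Here $\|L(n)\|\le1$ on every $\mathcal B^r_w$, and $\|G\|_{\infty\to\infty}\le2$. By Proposition 9 and Lemma 10 (used with $q=\infty$), the equation satisfies (UAS). It satisfies (D) whenever $(w,r)$ is regular. But the input $(1,0,0,\dots)$ gives an output outside $\ell^q$.

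This proves (a). It also covers statement (ii), since a log-concave weight with $1/w\notin\ell^q$ is slow.

### Example B: $p<q$ and $0<\alpha<1/p$

Choose $\beta$ with $\max(\alpha,1/q)<\beta<1/p$. For $j\ge0$ put
$$M_j=2^j,\qquad \lambda_j=M_j^{\beta-1},\qquad N_{j+1}=(M_j+1)N_j,\qquad g_{j+1}=M_j^\beta g_j,$$
with $N_0=g_0=1$. Then
$$\log_2N_j=\tfrac12j^2+O(j),\qquad\log_2g_j=\tfrac\beta2j^2+O(j). \tag{10}$$

**Construction.** We define nonnegative, strictly lower triangular $N_j\times N_j$ matrices $A_j$ and vectors $b_j\in\{0,1\}^{N_j}$. Start with $A_0=0$ and $b_0=1$. Write $\pi(y)$ for the last coordinate of a vector $y$. With $M=M_j$, split $\mathbb R^{N_{j+1}}$ into $M+1$ consecutive blocks of length $N_j$, and set
$$A_{j+1}(y_1,\dots,y_M,y)=\Big(A_jy_1,\dots,A_jy_M,\ A_jy+\frac{\lambda_j}{g_j}\sum_{i=1}^M\pi(y_i)\,b_j\Big),$$
$$b_{j+1}=(b_j,\dots,b_j,0).$$
The outputs of the first $M$ blocks enter the last block with very small coefficients, and the last block amplifies them by the factor $g_j$.

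**The inverse.** Put $G_j=(I-A_j)^{-1}$, which is nonnegative. Let $\psi_j$ be its last row, and let $z_j=G_jb_j/g_j$. Solving the block system gives
$$G_{j+1}(f_1,\dots,f_M,f)=\Big(G_jf_1,\dots,G_jf_M,\ G_jf+\lambda_j\sum_{i=1}^M(\psi_j\cdot f_i)\,z_j\Big). \tag{11}$$
We claim that $\psi_j\cdot b_j=g_j$, or equivalently $\pi(z_j)=1$. This is clear for $j=0$. If it holds for $j$, then (11) and $M\lambda_jg_j=g_{j+1}$ give
$$\psi_{j+1}=(\lambda_j\psi_j,\dots,\lambda_j\psi_j,\psi_j),\qquad z_{j+1}=(M^{-\beta}z_j,\dots,M^{-\beta}z_j,z_j).$$
In particular $\pi(z_{j+1})=1$, which proves the claim.

With $p'$ conjugate to $p$, these formulas yield
$$\|\psi_{j+1}\|_{p'}\le(1+M_j^{\beta-1/p})\|\psi_j\|_{p'},\qquad\|z_{j+1}\|_q\le(1+M_j^{1/q-\beta})\|z_j\|_q .$$
Both exponents are negative and $M_j=2^j$. So $\|\psi_j\|_{p'}$ and $\|z_j\|_q$ are bounded in $j$.

Since $p\le q$, the $\ell^p\to\ell^q$ norm of a block diagonal matrix is the supremum of the norms of its blocks. By (11) and Hölder's inequality,
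$$\|G_{j+1}\|_{p\to q}\le\|G_j\|_{p\to q}+M_j^{\beta-1/p}\|\psi_j\|_{p'}\|z_j\|_q .$$
Hence $\sup_j\|G_j\|_{p\to q}<\infty$.

**The memory bound.** Put $R_j=\max_n\sum_{i<n}(n-i)^\alpha A_j(n,i)$. By construction,
$$R_{j+1}\le R_j+N_{j+1}^\alpha M_j^\beta/g_j .$$
By (10), the last term is $2^{-(\beta-\alpha)j^2/2+O(j)}$, which is summable. So $\sup_jR_j<\infty$.

**The equation.** Let $A=A_0\oplus A_1\oplus\cdots$, and consider
$$x(n+1)=\sum_{i=1}^nA(n+1,i)\,x(i)+(1+n)^{-\alpha}x(0)+f(n+1).$$
Its coefficients are nonnegative, and $\sum_k(1+k)^\alpha L(n,k)\le1+\sup_jR_j$. Its solution operator is $G=\bigoplus_jG_j$, so (P$_{p,q}$) holds.

The $j$th block ends at $t_j=N_0+\dots+N_j\le2N_j$. The constant input $1$ gives $x(t_j)\ge\psi_j\cdot b_j=g_j$, so (P$_{\infty,\infty}$) fails. By (2), the homogeneous solution with $x_0=(1,0,\dots)$ equals $Gh$ on $\mathbb N$, where $h(n)=n^{-\alpha}$. By positivity and (10),
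$$x(t_j)\ge(2N_j)^{-\alpha}g_j\longrightarrow\infty .$$
So (UAS) and (D) both fail. This proves (b). ∎

## 8. Proof of Theorem 3

Put $\theta=1/p-1/q\in[0,1)$ and $\kappa=(1/r-1/q)_+$. Then $\sigma=\theta+1/q+\kappa\ge\max(1/q,1/r)$.

### The case $\alpha>\sigma$

Here $(w,r)$ is regular and $1/w\in\ell^q$. Property (D) gives $\sup_n\|L(n)\|<\infty$, and it gives (UAS) because $1/w\in\ell^r$. Lemma 11 and Proposition 9 then give (P$_{p,q}$).

Conversely, assume (P$_{p,q}$) and (B). By Lemma 5 and Proposition 9, it suffices to show that $G$ is bounded on $\ell^\infty$. Let $f\in\ell^\infty$ and $x=Gf$. Fix $N$ and $T$, and put
$$Y=\max_{t\le T}\|x\|_{\ell^q(t-N,t]},\qquad F_d(n)=\|x\|_{\ell^r[n-d,n)}\quad(d=1,2,4,\dots).$$
Use (4) with $t\le T$. Grouping the delays into the ranges $d/2<k\le d$ gives
$$|c_N(n)|\le C\sum_d\min(1,d/N)\,d^{-\alpha}F_d(n).$$

If $d\le N$, then $F_d(n)\le d^\kappa\|x\|_{\ell^q[n-d,n)}$. Each point lies in at most $d$ of these windows, and for $n\in\Delta$ the windows lie in $(t-3N,t]$. Hence $\|F_d\|_{\ell^q(\Delta)}\le3d^{\kappa+1/q}Y$. By Hölder's inequality,
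$$\|F_d\|_{\ell^p(\Delta)}\le C(N/d)^\theta d^\sigma Y .$$

If $d>N$, cover $[n-d,n)$ by at most $2d/N$ intervals of length $N$ ending before $n$. This gives $F_d(n)\le(2d/N)^{1/r}N^\kappa Y$. Since $\sigma\ge1/r$,
$$\|F_d\|_{\ell^p(\Delta)}\le C(d/N)^{1/r}N^\sigma Y\le Cd^\sigma Y .$$

Therefore $\|c_N\|_p\le\varepsilon_NY$, where
$$\varepsilon_N=C\sum_d\min(1,d/N)^{1-\theta}\,d^{\sigma-\alpha}.$$
The sum is over dyadic $d$, so $\varepsilon_N\to0$ by dominated convergence. With $K=\|G\|_{p\to q}$, identity (4) gives
$$Y\le K(2N)^{1/p}\|f\|_\infty+K\varepsilon_NY.$$
Choose $N$ with $K\varepsilon_N\le1/2$ and let $T\to\infty$. Then $\|x\|_\infty\le2K(2N)^{1/p}\|f\|_\infty$.

### Counterexamples

The following four cases cover $0<\alpha<\sigma$. The first two also cover $\alpha=\sigma$ when $p=q$, since then $\sigma=\max(1/q,1/r)$.

1. *$\alpha\le1/r$.* Let $L(n)\varphi=(1+n)^{-\alpha}\varphi_n$. Then $G=I$ and (B) holds. For $\varphi=(1,0,\dots)$ and $\tau=0$ we have $x(j)=j^{-\alpha}$ for $j\ge1$. So
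$$|x_n|_{\mathcal B}^r\ge|S^n\varphi|^r_{\mathcal B}\sum_{j=1}^nj^{-\alpha r},$$
and (D) fails.

2. *$1/r<\alpha\le1/q$.* Example A satisfies (D) but not (P$_{p,q}$).

3. *$1/q<\alpha<1/p$.* Example B applies, because the norm of $\mathcal B_w^r$ dominates that of $\mathcal B_w$.

4. *$\alpha>1/r$ and $1/p\le\alpha<\sigma$.* Then $\kappa>0$ and $\sigma=1/r+\theta$. Choose $\beta\in(\alpha-1/r,\theta)$, and write $(1-\zeta)^\beta=1-\sum_{k\ge1}a_k\zeta^k$. We have $a_k=O(k^{-1-\beta})$ and $\sum_ka_k=1$. By Hölder's inequality, $L(n)\varphi=\sum_{k\ge0}a_{k+1}\varphi_k$ is bounded on $\mathcal B^r_w$.

   The operator $G$ is convolution with the coefficients of $(1-\zeta)^{-\beta}$. These are $O((1+k)^{\beta-1})$ and so belong to $\ell^{1/(1-\theta)}$. Young's inequality gives (P$_{p,q}$). But constants solve the homogeneous equation, so (UAS) fails, and hence so does (D). ∎

## 9. Proof of Theorem 4

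*(b) implies (a).* The tail bound gives $\|A(n,n-k)\|\le Ce^{-\gamma k}$, and hence
$$|Ax(n)|\le C\sup_{k\ge1}e^{-\gamma k/2}|x(n-k)| .$$
By Proposition 6, $G$ is bounded on $\ell^\infty$. Since $S^j=Q_jS^j$, the forcing term in (2) satisfies $|h(n)|\le Ce^{-\gamma(n-\tau)}\|\varphi\|_r\mathbf 1_{n>\tau}$. Now (7) gives (a).

*(a) implies (b).* By (1), $\|G(n,j)\|\le Ce^{-\nu(n-j)}$. Young's inequality gives (P$_{p,q}$). Taking $n=\tau+1$ in (a) shows that $\sup_n\|L(n)\|_{\ell^r\to X}<\infty$. Thus $I-A$ is bounded from $\ell^r$ to $\ell^\infty$.

We now exchange the roles of the equation and its solution operator. The matrix $\widetilde A=I-G$ is strictly lower triangular with exponentially decaying entries, and $(I-\widetilde A)^{-1}=I-A$. The pair $(r,\infty)$ is admissible because $r>1$. Proposition 6, applied to $\widetilde A$ with this pair, shows that $I-A$ is bounded on $\ell^\infty$.

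So (7) holds with $I-A$ in place of $G$, for some exponent $\gamma\in(0,\nu]$. Apply it to $h=(I-A)y$ from (2), using (a) to bound $y$. This gives
$$|L(n)S^{n-\tau}\varphi|\le Ce^{-\gamma(n-\tau)}\|\varphi\|_r,\qquad n\ge\tau\ge0 .$$
Take $\tau=n-k$. Every vector $Q_k\psi$ equals $S^k\varphi$ for some $\varphi$ with $\|\varphi\|_r\le\|\psi\|_r$, so the tail bound in (b) follows. ∎

The restriction $r>1$ is necessary. On $\ell^1$, take $L(n)\varphi=-\sum_k\varphi_k$. Then $x(n;\tau,\varphi)=0$ for $n\ge\tau+2$, so (a) holds, while $\|L(n)Q_k\|=1$ for all $k$.

## 10. What is not settled

For $p<q$, Theorem 2 is exact among power weights, but it does not classify all weights just below $k^{1/p}$. For $p<q$ and $r<\infty$, Theorem 3 does not decide the single value $\alpha=\sigma$. For $p=q$ below the threshold, Example A refutes the equivalence, but not the one-sided implication from (P$_{p,p}$) to (UAS). The parts of Problems 1 and 3 of [1] on uniform, non-exponential stability are not addressed.
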